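# The sharp flatness threshold and the degree formula for prescribed Q-curvature on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prescribe the Q-curvature of any order $2\sigma\in(0,n)$ on $S^n$, for functions with flatness order $\beta_z>1$ at each critical point $z$. We prove a priori estimates down to the order $(n-2\sigma)/2$ and show that this threshold is sharp. We compute the total degree, and we prove an index-counting existence theorem with no upper or lower restriction on the orders $\beta_z>1$.

## 1. Introduction

Let $n\ge2$, $0<\sigma<n/2$, $m=n-2\sigma$ and $p=(n+2\sigma)/m$. Integrals over $S^n\subset\mathbb R^{n+1}$ use the uniform probability measure. Up to a constant factor, the prescribed Q-curvature equation $P_\sigma u=Ku^p$ is equivalent (see [11]) to
$$u=G(Ku^p),\qquad Gf(\xi)=\gamma\int|\xi-\eta|^{-m}f(\eta)\,d\eta,\tag{1}$$
where $\gamma$ is chosen so that $G1=1$. A *solution* is positive and continuous, and its *energy* is $\int Ku^{p+1}$. The case $\sigma=1$ is the scalar curvature problem. The case $\sigma=2$ is the Paneitz problem studied by Felli [10]; there, solutions are $C^4$ by elliptic regularity.

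We use the following flatness condition.

**(F)** $K\in C^1(S^n)$ is positive. At each critical point $z$ there are $\beta=\beta_z>1$, geodesic normal coordinates $y$, and nonzero $a_1,\dots,a_n$ such that
$$\nabla(K-Q)=o(|y|^{\beta-1}),\qquad Q(y)=a_1|y_1|^\beta+\dots+a_n|y_n|^\beta .$$
Moreover $c_z\neq0$, where
$$-K(z)c_z=\begin{cases}C_{\beta}(a_1+\dots+a_n),&\beta\le n,\\ 4^n\int (K(\xi)-K(z))|\xi-z|^{-2n}d\xi,&\beta>n.\end{cases}$$
The positive constants here are
$$C_\beta=\frac{2^{n+\beta}}{|S^n|}\int_{\mathbb R^n}\frac{|w_1|^\beta(|w|^2-1)}{(1+|w|^2)^{n+1}}dw\quad(\beta<n),\qquad C_n=\frac{4^n}{|S^n|}\int_{|w|=1}|w_1|^n\,dS .$$

Let $i(z)$ be the number of negative coefficients at $z$, and let $\Gamma^-=\{z:c_z>0\}$.

### Previous results

Felli [10, Theorem 2.13] treats $\sigma=2$, with all $\beta_z\in(n-4,n)$, $\beta_z\ge2$, and conditions on higher derivatives of $K-Q$. She proves compactness, and existence when
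$$\sum_{z\in\Gamma^-}(-1)^{i(z)}\ne(-1)^n.\tag{2}$$
This follows Y. Y. Li's work [13] on $\sigma=1$. Morse functions with $\sigma=2$ and $n=5,6$ are treated in [9]. The best further results I know are these.

* For general $\sigma$, Jin, Li and Xiong [11] prove compactness and existence for $\beta_z\in(m,n)$, and an energy bound at flatness order $m$. Li, Tang, Wang and Zhou [12] reach $\beta_z\in[m,n)$.
* The theory of critical points at infinity gives existence criteria in various other ranges of $\beta$; see for example [1, 2, 8]. That method works at bounded energy.
* For $\sigma=1$, Chen and Lin [5] prove a priori estimates for $\beta_z>(n-2)/2$ under a nondegeneracy condition, and announce a degree formula. They construct solutions of unbounded energy below this order in [4].
* Also for $\sigma=1$, Chtioui [7] proves that formula, and a corresponding existence theorem, for functions of the form (F) with all $\beta_z<n$. He remarks that $\beta_z=n$ can be included, and states that the extension to all orders is open.

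### New results

Put
$$\omega_z(\varepsilon)=\begin{cases}\varepsilon^{\min(\beta_z,n)},&\beta_z\ne n,\\ \varepsilon^n\log(1/\varepsilon),&\beta_z=n,\end{cases}\qquad \theta_z=\frac m{2\min(\beta_z,n)},\qquad g_{zz'}=\frac{4^m}{\gamma|z-z'|^m}\Big(\frac{K(z)}{K(z')}\Big)^{\frac1{p-1}}.$$
Call a pair of distinct points of $\Gamma^-$ *strong* if $\theta_z+\theta_{z'}<1$. Call it *resonant*, written $z\sim z'$, if $\theta_z+\theta_{z'}=1$ and neither order equals $n$.

For $A\subset\Gamma^-$, set $\lambda(A)=\infty$ if $A$ contains a strong pair. Otherwise set
$$\lambda(A)=\inf_{t\in(0,\infty)^A}\max_{z\in A}\Lambda^A_z(t),\qquad \Lambda_z^A(t)=\frac1{c_z}\sum_{z'\in A,\ z'\sim z}g_{zz'}\Big(\frac{t_{z'}}{t_z}\Big)^{\theta_{z'}},$$
with $\lambda(\emptyset)=0$. Our nondegeneracy condition is

**(ND)** $\lambda(A)\ne1$ for all $A\subset\Gamma^-$.

It holds automatically if there are no resonant pairs. When all orders equal $m$, it is an eigenvalue condition of the type introduced in [13, Part II]. Define
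$$\mathfrak d(K)=-\sum_{A\subset\Gamma^-,\ \lambda(A)<1}\ \prod_{z\in A}(-1)^{n+1-i(z)},$$
where the empty set is included in the sum.

**Theorem 1.** Let $K$ satisfy (F).

(a) If $\beta_z\ge m/2$ for all $z\in\Gamma^-$, the solutions of (1) have uniformly bounded energy.

(b) If $\beta_z>m/2$ for all $z\in\Gamma^-$ and (ND) holds, there is $R$ such that $1/R<u<R$ for every solution.

**Theorem 2.** Let $K$ satisfy (F) and (ND), with arbitrary orders $\beta_z\in(1,\infty)$.

(a) If $\mathfrak d(K)\ne0$, then (1) has a solution.

(b) In the situation of Theorem 1(b), the Leray–Schauder degree of $u-G(Ku^p)$ on $\{1/R<u<R\}\subset C(S^n)$ equals $\mathfrak d(K)$.

**Theorem 3.** Let $K_0\in C^1(S^n)$ be even in each coordinate. Suppose that at $z=e_{n+1}$ it has the expansion in (F), with $1<\beta<m/2$ and $a_1+\dots+a_n<0$. Then for every sufficiently small $t>0$, equation (1) with $K=1+tK_0$ has solutions of arbitrarily large energy.

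Theorem 3 shows that the threshold in Theorem 1 cannot be lowered. Take a diagonal quadratic form with distinct coefficients, none equal to their mean, whose maximum is at $\pm z$. Near $\pm z$, glue in $C-|y|^\beta$ with $C$ large, using a radially decreasing cutoff. The resulting $K=1+tK_0$ satisfies (F) and has no resonant pairs.

If all pairs are strong, then $\mathfrak d(K)\neq0$ is exactly (2). In particular, Felli's criterion holds as soon as $\beta_z>n-4$ on $\Gamma^-$. No upper bound on the orders is needed, nor any restriction on the orders at the other critical points, nor any condition on higher derivatives.

For the Paneitz operator and Morse functions with $\Delta K\ne0$ at the critical points, we obtain compactness when $n=7$ and an energy bound when $n\le8$. The energy bound fails in every dimension $n\ge9$.

To my knowledge, Theorem 1 below the order $m$, the corresponding degree formula, and Theorem 3 are new for every $\sigma\neq1$. For $\sigma=1$, Theorem 2 settles the case left open in [7]. For resonant pairs of unequal orders, our formula counts the sets with $\lambda(A)<1$; these are omitted from the formula stated in [7, Theorem 1.2]. Compactness at the endpoint $\beta_z=m/2$ is not decided here.

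The main tool is Lemma 3, an $L^1$ estimate based on the convexity of $v^p$. It gives a balance law for one bubble without any information about the rest of the solution. The selection of peaks and the use of subcritical exponents follow [13, 15], and the centring of bubbles follows [3].

## 2. Bubbles

We argue along sequences, suppress the sequence index, and pass to subsequences freely. We write $f\approx g$ if $f/g$ is bounded above and below by positive constants.

The operator $G$ is compact from $L^1$ to $L^s$ for $1\le s<n/m$, and from $L^s$ to $C(S^n)$ for $s>n/(2\sigma)$. On spherical harmonics of degree $l$ it acts by $1/e_l$, where $1=e_0<p=e_1<e_2<\cdots$ (see [11]).

Let $w=\pi_x(\eta)\in T_xS^n$ be stereographic projection from $-x$, so that
$$\eta=\frac{2w+(1-|w|^2)x}{1+|w|^2},\qquad d\eta=\frac{2^n\,dw}{|S^n|(1+|w|^2)^n}.$$
Put $\Psi=\Psi_{x,\varepsilon}=\pi_x^{-1}(\varepsilon\,\pi_x(\cdot))$. The *bubbles* are the functions
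$$U=U_{x,\varepsilon}(\xi)=\Big(\frac{\varepsilon}{\varepsilon^2+(1-\varepsilon^2)|\xi-x|^2/4}\Big)^{m/2}=\Big(\frac{1-|\zeta|^2}{|\xi-\zeta|^2}\Big)^{m/2},\qquad\zeta=\frac{1-\varepsilon}{1+\varepsilon}x.$$
Conformal covariance says that
$$G(U^p\,f\circ\Psi^{-1})=U\,(Gf)\circ\Psi^{-1},\qquad \int U^{p+1}f\circ\Psi^{-1}=\int f.\tag{3}$$
The map $U'\mapsto(U'/U)\circ\Psi$ permutes the bubbles.

We use the classification theorem of [6, 14]: *a positive solution of $v=G(v^p)$ that is locally in $L^{p+1}$ away from one point is a bubble.* Its Euclidean form is $c(s^2+|w-X|^2)^{-m/2}$.

Let $\tau\ge0$ be small, $q=p-\tau$ and $T_\tau u=G(Ku_+^q)$. The energy of a fixed point of $T_\tau$ is $\int Ku^{q+1}$. To a function $u$ and a triple $(\alpha,\varepsilon,x)$, with $\alpha>0$ and $0<\varepsilon<1$, we attach
$$v=\frac u{\alpha U}\circ\Psi,\quad \rho=K(x)\alpha^{q-1}\varepsilon^{\tau m/2},\quad k=\frac{K\circ\Psi}{K(x)}\Big(\frac{1+|w|^2}{1+\varepsilon^2|w|^2}\Big)^{\tau m/2},$$
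$$D=\|k-1\|_1,\qquad M=\int k\,\eta\,d\eta .$$
By (3), the equation $u=T_\tau u$ becomes $v=G(\rho kv^q)$.

**Lemma 1.** Let $x\to z$, $\varepsilon\to0$, $\tau\to0$, and put $\delta=\varepsilon|\nabla K(x)|$. If $z$ is not critical, put $\omega=0$ and $Y=\nabla K(x)$. If $z$ is critical, put $\omega=\omega_z(\varepsilon)$ and $Y=y^*/|y|$, where $y$ is the coordinate vector of $x$ and $y^*=(\operatorname{sgn}(a_1)y_1,\dots,\operatorname{sgn}(a_n)y_n)\in T_xS^n$. There is $b=b(n,\sigma)>0$ such that:

(a) $k\to1$ in every $L^s$ with $s<\infty$, and uniformly for bounded $w$. Also $D=O(\tau+\delta+\omega)$.

(b) $M\cdot x=-b\tau+O(\omega)+o(\tau+\delta)$. If $\delta=o(\omega)$, then $M\cdot x=c_z\omega-b\tau+o(\tau+\omega)$.

(c) If $\omega=O(\delta)$, then $M\cdot Y\ge c\delta-o(\tau)$.

*Proof.* The second factor of $k$ is $1+\frac m2\tau\log(1+|w|^2)+o(\tau)$ in every $L^s$. With $E=K\circ\Psi-K(x)$, it follows that
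$$k-1=E/K(x)+\tfrac m2\tau\log(1+|w|^2)+o(\tau)\quad\text{in }L^1.$$
The logarithm is a decreasing function of $\eta\cdot x$, so it contributes $-b\tau x$ to $M$ with $b>0$.

The function $L=2\varepsilon\nabla K(x)\cdot w$ is integrable because $n\ge2$, and $\int L\eta$ is a fixed positive multiple of $\varepsilon\nabla K(x)$. If $z$ is not critical, dominated convergence gives $\|E-L\|_1=o(\varepsilon)$, and we are done.

Let $z$ be critical. Put $d=\operatorname{dist}(x,z)$ and $r=\operatorname{dist}(\Psi\eta,x)\le\min(2\varepsilon|w|,\pi)$. Then
$$\delta\approx\varepsilon d^{\beta-1},\qquad \int r^\beta=O(\omega),\qquad |E|\le C(\delta|w|+r^\beta).$$
This proves (a).

*Case 1: $\beta<n$ and $y/\varepsilon\to X$.* By dominated convergence, $\varepsilon^{-\beta}E\to Q(X+2w)-Q(X)$ in $L^1$. Reflecting $w_l$ shows that the $l$-th tangential moment of the limit has the sign of $a_lX_l$. For $X=0$, the moment in the direction $x$ is $K(z)c_z$. This gives (b) and (c).

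*Case 2: $\beta\ge n$ or $d/\varepsilon\to\infty$.* Let $\mathcal R$ be the rotation taking $x$ to $z$ along the shortest geodesic, and put $E_0=K\circ \mathcal R\circ\Psi-K(z)$. We have $|E-E_0|\le Cd^{\beta-1}r$ for $r\le d$, and $|E-E_0|\le Cdr^{\beta-1}$ for $r\ge d$. So for each $s>0$,
$$|E-L-E_0|\le C_s\delta|w|+sr^\beta .$$
For bounded $w$, the left side is $o(\delta)$ if $d/\varepsilon\to\infty$. It is $O(\varepsilon^\beta)=o(\omega)$ if $d=O(\varepsilon)$ and $\beta\ge n$. Hence $\|E-L-E_0\|_1=o(\delta+\omega)$.

If $\beta<n$, then $\|E_0\|_1=O(\omega)=o(\delta)$. If $\beta\ge n$, we claim that
$$\int E_0\eta=K(z)c_z\omega\, x+o(\omega).$$
By rotation we may take $x=z$. For $\beta>n$, the integral equals $\int(K-K(z))U^{p+1}\Psi^{-1}(\xi)\,d\xi$. Here $\Psi^{-1}(\xi)\to-z$, and $\varepsilon^{-n}U^{p+1}$ converges from below to $4^n|\xi-z|^{-2n}$, so dominated convergence applies. For $\beta=n$, integrate $Q(2\varepsilon w)$ over $R<|w|<1/(R\varepsilon)$, where $\eta$ is close to $-z$. The remaining region contributes $O_R(\varepsilon^n)$. Letting $R\to\infty$ proves the claim.

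Since $\nabla K(x)\cdot Y\ge cd^{\beta-1}$, (b) and (c) follow. ∎

Let $\mathcal E_u(\alpha,\varepsilon,x)=\alpha^2/2-\alpha\int uU^p$. Differentiating $U$ shows that, up to positive factors, the components of $\nabla\mathcal E_u$ are
$$1-\int v,\qquad \int v\,\eta\cdot x,\qquad -\Big(\int v\,\eta\Big)^{\top},\tag{4}$$
where $\top$ is projection onto $T_xS^n$. We call the triple *centred* if these vanish, that is, if $\int v=1$ and $\int v\eta=0$.

**Lemma 2.** Let $\varepsilon\to0$ and $v\to1$ in $L^1$. Then there is a centred triple with $\alpha'/\alpha\to1$ and $U'/U\to1$ uniformly. Any two such sequences of triples eventually coincide, and the Hessian of $\mathcal E_u$ there is positive definite.

*Proof.* By (3), it suffices to consider $\mathcal E_v$ in the variables $(\alpha,\zeta)$ near $(1,0)$. There $\mathcal E_v\to\mathcal E_1$ in $C^2$. We have $U^{p+1}=1+2n\zeta\cdot\eta+O(|\zeta|^2)$ and $\int U^{p+1}=1$. Expanding the concave power $p/(p+1)$ gives $\int U^p=1-c|\zeta|^2+O(|\zeta|^3)$ with $c>0$. Thus $(1,0)$ is a nondegenerate minimum of $\mathcal E_1$, and the implicit function theorem applies. ∎

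## 3. The balance law

**Lemma 3.** Let $v>0$ be continuous, with $\int v=1$, $\int v\eta=0$ and
$$v=G(\theta kv^q+\nu+\ell).$$
Assume that $q\to p$, $0\le\theta\to\theta_\infty\in[0,1]$, $0<k\to1$ in every $L^s$ with $s<\infty$, $\nu\ge0$, and $\ell$ is affine. Put
$$N=v^q-1-q(v-1)\ge0,\qquad\mu=\theta kN+\nu,\qquad I=\int\mu,\qquad D=\|k-1\|_1 .$$
Then
$$\|v-1\|_1\le C(I+D),\qquad \int(\theta k+\mu+\ell)\,\eta=o(I+D).$$

*Proof.* Let $\varphi=v-1$, and let $\Pi$ remove the spherical harmonics of degrees 0 and 1. Then $\Pi\varphi=\varphi$ and $v=G(\theta k+\theta qk\varphi+\mu+\ell)$. Hence
$$(1-\theta_\infty pG)\varphi=\Pi G\big(\theta(k-1)+\mu+(\theta qk-\theta_\infty p)\varphi\big).$$
Fix $1<s<n/m$. Since $e_l>p$ for $l\ge2$, the Fredholm alternative shows that $1-\theta_\infty pG$ is invertible on $\Pi L^s$. Since $\mu\ge0$, we have $\|\mu\|_1=I$. Hölder's inequality now gives
$$\|\varphi\|_s\le C(D+I)+o(1)\|\varphi\|_s,$$
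so $\|\varphi\|_s\le C(I+D)$.

Testing the equation with $\eta$ gives
$$\int(\theta k+\mu+\ell)\eta=-\theta q\int(k-1)\varphi\,\eta=o(\|\varphi\|_s).\qquad∎$$

Next consider finite families of triples $(\alpha_j,\varepsilon_j,x_j)$. Their number may vary along the sequence, and all limits are meant uniformly in $j$. Put
$$W=\sum_j\alpha_jU_j,\qquad \nu_j=\frac{\sum_{l\ne j}\alpha_lU_l^p}{\alpha_jU_j^p}\circ\Psi_j,\qquad J_j=\int\nu_j .$$
Call the family *separated* if:

* $\alpha_j\approx1$, $\varepsilon_j\to0$, $\varepsilon_j^\tau\to1$ and $J_j\to0$;
* $(\sum U_l)^p\le C\sum U_l^p$ for every subfamily.

In the next lemma $K$ may also vary, provided it is bounded in $C^1$ and bounded below by a positive constant. Then $k_j\approx1$ and $k_j\to1$ in measure. Fix $\kappa\in(0,\frac12)$ with $(1+\kappa)^pp<e_2$.

**Lemma 4.** Consider a separated family.

(a) If $|f|\le C\sum U_j^p$ and $(f/(\alpha_jU_j^p))\circ\Psi_j\to1$ in measure, then $Gf/W\to1$ uniformly.

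(b) Let $h\in[0,1]$, and let $\ell_j(\eta)=\rho_j+(n+1)B_j\cdot\eta$ with $B_j\to0$. Suppose that
$$u=(1-h)T_\tau u+hS,\qquad S=G\Big(\sum_j\alpha_jU_j^p\,\ell_j\circ\Psi_j^{-1}\Big).\tag{5}$$
Suppose also that every triple is centred for $u$, that $|u/W-1|\le\kappa$, and that $|\rho_j-1|\le\kappa$. Then $u/W\to1$ uniformly, $\rho_j\to1$, $v_j\to1$ in $L^1$, and
$$(1-h)M_j+hB_j+\int\nu_j\eta=o(D_j+J_j).\tag{6}$$

*Proof.* (a) The function $\psi=f/\sum\alpha_lU_l^p-1$ is bounded, and $\psi\circ\Psi_j\to0$ in measure. By (3), $G(U_j^p\psi)=o(U_j)$ uniformly. Sum over $j$.

(b) It suffices to follow an arbitrary sequence of indices $j$. We have
$$v_j=G\big((1-h)\rho_jk_jv_j^q+h\tilde\nu_j+h\ell_j\big),$$
where $\tilde\nu_j$ is $\nu_j$ with each $U_l^p$ in the numerator multiplied by $\ell_l\circ\Psi_l^{-1}$.

Since $v_j^q\le C(1+\nu_j)$ and $J_j\to0$, the argument of $G$ is uniformly integrable. So along a subsequence $v_j\to v$ in $L^1$, where
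$$v=\rho G((1-h)v^p+h),\qquad |v-1|\le\kappa,\qquad \Pi(v-1)=v-1 .$$
It follows that $\|v-1\|_2\le(1+\kappa)^p\,p\,e_2^{-1}\|v-1\|_2$. Hence $v=1$ and $\rho=1$. Part (a) now gives $u/W\to1$. Also $\tilde\nu_j=(1+o(1))\nu_j$.

Apply Lemma 3, with $\mu=(1-h)\rho_jk_jN+h\tilde\nu_j$. Fix a small $s>0$. On the set $\{|v_j-1|\le s\}$ we have $N\le Cs|v_j-1|$, so the integral of $N$ there is at most $Cs(I+D_j)$.

On the complement $Z$ of this set, $u/W\to1$ gives $\nu_j\ge c_s$. Hence $N\le C_s\nu_j$ on $Z$, and we can write
$$\rho_jk_jN\mathbf 1_Z-\nu_j=\nu_j\,\psi\circ\Psi_j,\qquad|\psi|\le C_s.$$
For $l\ne j$, after composition with $\Psi_l$, we have in measure
$$u/U_j\to\infty,\qquad Ku^q\Big/\sum_{l'\ne j}\alpha_{l'}U_{l'}^p\to1.$$
Therefore $\psi\circ\Psi_l\to0$ in measure, uniformly in $l$.

Let $V_l=(U_j/U_l)\circ\Psi_l$. By (3),
$$\int\nu_j|\psi\circ\Psi_j|=\sum_{l\ne j}\frac{\alpha_l}{\alpha_j}\int V_l\,|\psi\circ\Psi_l|,\qquad J_j=\sum_{l\ne j}\frac{\alpha_l}{\alpha_j}\int V_l .$$
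Each $V_l$ is a bubble, so for $1<r<n/m$ we have $\|V_l\|_r=\|G(V_l^p)\|_r\le C\int V_l^p=C\int V_l$. By Hölder's inequality, the first sum is $o(J_j)$.

Thus $\|\mu-\nu_j\|_1\le Cs(I+D_j)+o(J_j)$. Since $s$ is arbitrary, $I=O(D_j+J_j)$ and $\|\mu-\nu_j\|_1=o(D_j+J_j)$. Lemma 3 gives (6). ∎

To evaluate the interaction term, write $(U_l/U_j)\circ\Psi_j=U_{x',e}$, where $e^{-m/2}=\max(U_l/U_j)$. As $e\to0$,
$$\int U_{x',e}^p=\int U_{x',e}=(2^m/\gamma+o(1))\,e^{m/2},\tag{7}$$
and the mass of $U_{x',e}^p$ concentrates at $x'$.

Suppose the $x_j$ converge to finitely many distinct points $z_j$. Then $x'=-x_j+o(1)$ and $e=(4+o(1))\varepsilon_j\varepsilon_l/|z_j-z_l|^2$. Consequently
$$\int\nu_j\eta=-J_j(x_j+o(1)),\qquad J_j=(1+o(1))\sum_{l\ne j}\frac{\alpha_l}{\alpha_j}\frac{4^m(\varepsilon_j\varepsilon_l)^{m/2}}{\gamma|z_j-z_l|^m}.\tag{8}$$

## 4. Blow-up analysis

We abbreviate $c_j=c_{z_j}$, $\omega_j=\omega_{z_j}(\varepsilon_j)$, and so on.

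**Proposition 5.** Let $K$ satisfy (F), and let $u=T_\tau u>0$ with $0\le\tau\to0$ and $\max u\to\infty$. Assume either that the energy is bounded, or that $\beta_z\ge m/2$ on $\Gamma^-$.

Then along a subsequence there is a nonempty set $A=\{z_j\}\subset\Gamma^-$, with one centred triple for each of its points, such that
$$x_j\to z_j,\quad\varepsilon_j\to0,\quad\varepsilon_j^\tau\to1,\quad\rho_j\to1,\quad\delta_j=o(\omega_j).$$
Moreover:

(i) $u\le C(W+1)$, and $u$ converges locally uniformly off $A$ to a function $u_\infty$ that is zero or a solution of (1).

(ii) If some $\beta_j>m/2$, then $u_\infty=0$.

(iii) If $u_\infty=0$, then $u/W\to1$ uniformly and
$$(c_j+o(1))\,\omega_j=b\tau+\sum_{l\ne j}g_{jl}(\varepsilon_j\varepsilon_l)^{m/2}.\tag{9}$$

*Proof.* Call a sequence of centred triples a *peak* if $\varepsilon\to0$, $\rho\to1$, and $v\to1$ uniformly for bounded $w$.

**Step 1: location of peaks.** Consider a peak with $x\to z$. Apply Lemma 3 with $\theta=\rho$ and $\nu=\ell=0$. For bounded $w$ we have $N=o(1)|v-1|$, so the $\mu$-mass of each set $\{|w|\le R\}$ is $o(I+D)$. Hence $\int\mu\eta=-Ix+o(I+D)$, and
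$$M=Ix+o(I+D).$$
By Lemma 1(a) and (b), $I+\tau=O(\omega)+o(\delta)$. Thus $M^\top=o(\delta+\omega)$.

Lemma 1(c) now excludes $\omega=O(\delta)$ along any subsequence. So $z$ is critical and $\delta=o(\omega)$. Lemma 1(b) then gives
$$b\tau+I=(c_z+o(1))\omega.$$
Therefore $z\in\Gamma^-$, $\varepsilon^\tau\to1$ and $\alpha\to K(z)^{-1/(p-1)}$. Since $N\ge cv^q$ where $v\ge2$, we also obtain
$$\int_{\{u\ge2\alpha U\}}u^qU\le C\omega_z(\varepsilon).\tag{10}$$

**Step 2: selection of peaks.** Suppose some peaks have been chosen. Let $d(\xi)$ be the distance to their centres, with $d=1$ if there are none. Suppose that $\max d^{2\sigma}u^{q-1}\to\infty$, and let the maximum be attained at $\bar x$.

Put $\bar\varepsilon=u(\bar x)^{-(q-1)/(2\sigma)}=o(d(\bar x))$ and $\bar\alpha=u(\bar x)\bar\varepsilon^{m/2}$. For this triple, $\rho=K(\bar x)$, $v(\bar x)=1$, and $v$ is bounded for bounded $w$. The equation at $\bar x$ bounds $\int kv^q$. So, with $\bar x\to z$, the functions $v$ converge locally uniformly off $-z$ to a nonzero function satisfying
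$$v_\infty=K(z)G(v_\infty^p)+c'|\eta+z|^{-m},\qquad c'\ge0.$$
Since $v_\infty^p\in L^1$ and $pm>n$, we have $c'=0$. Hence $K(z)^{1/(p-1)}v_\infty$ is a bubble.

Transporting this bubble back gives a triple with $\rho\to1$ and $v\to1$ locally uniformly. The convergence also holds in $L^1$, because $v$ is bounded in some $L^s$ with $s>1$. Lemma 2 yields a peak with $\varepsilon=o(d(x))$.

For each earlier peak we also have $\varepsilon_j=o(|x-x_j|)$. Otherwise $\varepsilon=o(\varepsilon_j)$ while $\varepsilon^{-m/2}\approx u(x)\le C\varepsilon_j^{-m/2}$, which is impossible.

Two peaks with $\varepsilon\le\varepsilon'=o(|x-x'|)$ cannot have the same limit $z$:

* If $\beta_z<n$, then $\delta=o(\omega)$ gives $|x-z|=o(\varepsilon)$ and $|x'-z|=o(\varepsilon')$, a contradiction.
* If $\beta_z\ge n$, restricting (10) to $B(x',\varepsilon')$ gives $(\varepsilon\varepsilon')^{m/2}\le C\omega_z(\varepsilon)=o(\varepsilon^m)$, again a contradiction.

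So the selection stops after at most $|\Gamma^-|$ steps. Since $\varepsilon_j^\tau\to1$, we then have
$$u\le Cr^{-m/2},\qquad r=\min_jr_j,\qquad r_j(\xi)=\varepsilon_j+|\xi-x_j|.\tag{11}$$
Also $u\ge c\int u^q\ge c\varepsilon_j^{m/2}$, so $u^\tau\to1$ uniformly.

Split the integral for $u(\xi)$ at radius $sr(\xi)$, with $s$ small. The inner part is $O(s^{2\sigma}r^{-m/2})$. In the outer part, the kernels at $\xi$ and $\xi'$ have ratio $1+O(s)$ when $|\xi-\xi'|\le s^2r(\xi)$. Hence
$$|u(\xi)-u(\xi')|\le C(s^{2\sigma}+s)\,r(\xi)^{-m/2}\quad\text{if }|\xi-\xi'|\le s^2r(\xi).\tag{12}$$
Thus $u\to u_\infty$ locally uniformly off $A$. By (11), $u^q$ is uniformly integrable, so $u_\infty=G(Ku_\infty^p)$.

**Step 3: decay in the outer neck.** Fix $a<m/2$ such that $pa>m/2$ and $a$ exceeds every order $\beta_z$ that is less than $m/2$. Fix a peak, drop its index, and put $s=|\xi-x|$.

For small fixed $\kappa_0$ and $r_0$, let $t$ be the largest number in $[\varepsilon,r_0]$ such that $s^{m/2}u\ge\kappa_0$ somewhere on $\{s=t\}$. On the annulus $\mathcal A=\{t<s\le r_0\}$, the equation and (11) give
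$$u\le Ct^{m/2}s^{-m}+C(r_0)+C\kappa_0^{p-1}G(s^{-2\sigma}u\mathbf 1_{\mathcal A}).$$
We have $G(s^{-2\sigma-e})\le C_es^{-e}$ for $0<e<m$. Apply this with $e=m/2\pm a$. If $\kappa_0$ is small, independently of $r_0$, the last term can be absorbed in the corresponding weighted supremum norm. We obtain
$$u\le C\big(t^as^{-m/2-a}+s^{a-m/2}\big)\qquad(0<s\le r_0).\tag{13}$$
For $s\le t$ this follows from (11).

**Step 4: $t=O(\varepsilon)$ if $r_0$ is small.** Suppose that $t/\varepsilon\to\infty$.

First let $\beta\ge m/2$. By (12), $u\ge ct^{-m/2}$ on a ball of radius $ct$ centred on $\{s=t\}$. Then (10) gives $(\varepsilon/t)^{m/2}\le C\varepsilon^{m/2}$. So $t\ge c_1$, with $c_1$ independent of $r_0$. This is impossible if $r_0<c_1$.

Now let $\beta<m/2$. In this case the energy is bounded by hypothesis. Then $u_\infty\in L^{p+1}$, and (12) implies $|\xi-z|^{m/2}u_\infty\to0$ as $\xi\to z$. Hence $t\to0$ if $r_0$ is small. Recall also that $|x-z|=o(\varepsilon)$ and $\tau=O(\varepsilon^\beta)=o(t^\beta)$.

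Use the coordinate $y=\pi_z(\xi)$, and put $\bar u=(1+|y|^2)^{-m/2}u$. Then
$$\bar u=|\cdot|^{-m}*f,\qquad f=\bar K\bar u^q,\qquad\bar K=cK(1+|y|^2)^{-\tau m/2}.$$
Hölder estimates for Riesz potentials give $\bar u\in C^1$. With $R=\sqrt t$, (11) and (13) give
$$\bar u\le C|y|^{-m/2}\min\{1,(t/|y|)^a\}\qquad(|y|\le2R).\tag{14}$$

By (12), $t^{m/2}\bar u(tw)$ converges locally uniformly off $0$ to some $V\ne0$, and $V\in L^{p+1}$. This limit solves the integral equation with constant coefficient. Indeed, (14) excludes a point mass at $0$. The sources in $\{|w|>L\}$ contribute $O(L^{-m/2})$ on compact sets, by comparison with the value at a point of $\{|w|=L/2\}$. So $V$ is a Euclidean bubble, centred at some point $X$.

We derive Pohozaev identities for $V$. Let $0\le\chi\le1$ be a cutoff equal to 1 on $B_R$ and supported in $B_{2R}$, with $|\nabla\chi|\le C/R$. Let $\mathcal D$ be $R\partial_l$ or $y\cdot\nabla+m/2$. Then $\mathcal D_y|y-y'|^{-m}$ equals, respectively,
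$$-mR\,\frac{(y-y')_l}{|y-y'|^{m+2}}\qquad\text{or}\qquad\frac m2\,\frac{|y'|^2-|y|^2}{|y-y'|^{m+2}}.$$
Both kernels are antisymmetric, so symmetrising produces the factor $\chi(y)-\chi(y')$. This gives
$$\Big|\int\chi f\,\mathcal D\bar u\Big|\le C\int_{|y|\le2R}f(y)\int_{|y'|\ge R}\frac{f(y')}{|y-y'|^m}\,dy'dy\le CR^m\Big(\sup_{R/2\le|y|\le2R}\bar u\Big)^2\le Ct^a .$$
The symmetrisation is justified by first using the kernel $(|y-y'|^2+e^2)^{-m/2}$ and letting $e\to0$. For the middle inequality, the equation bounds the inner integral by $C\sup\bar u$ and bounds $\int_{B_{2R}}f$ by $CR^m\sup\bar u$.

Now integrate by parts on the left. The terms containing $\nabla\chi$ are $O(t^a)$ by (14). The terms caused by $q\ne p$ and by the weight in $\bar K$ are $O(\tau)$. Since $t^a+\tau=o(t^\beta)$ and $t\le R$, we get
$$\int\chi\,\nabla K\,\bar u^{q+1}=o(t^{\beta-1}),\qquad\int\chi\,y\cdot\nabla K\,\bar u^{q+1}=o(t^\beta).$$
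By (14) and $1<\beta<a$, dominated convergence applies after rescaling. It gives
$$\int\nabla Q\,V^{p+1}=0,\qquad\int Q\,V^{p+1}=0.$$
The first identity forces $X=0$. The second then forces $a_1+\dots+a_n=0$, contrary to (F).

**Step 5: conclusion.** By (11), (13) and Step 4,
$$u^q\le C\sum_j\big(\varepsilon_j^{pa}r_j^{-p(m/2+a)}+r_j^{-p(m/2-a)}\big).$$
The condition $pa>m/2$ means that $p(m/2+a)>n$ and $p(m/2-a)<2\sigma$. Applying $G$ therefore gives $u\le C_1(W+1)$, where we may take $C_1\ge2$. In particular $u_\infty$ is bounded, and (i) follows.

If $u_\infty>0$, then (10) gives $\varepsilon_j^{m/2}\le C\omega_j$ for every $j$. This proves (ii).

Let $u_\infty=0$. The family of peaks is separated, by (8). Let $f_1$ be the restriction of $Ku^q$ to $Z=\{u>2C_1W\}$. Lemma 4(a), applied to $Ku^q-f_1$, gives
$$u=(1+o(1))W+Gf_1.$$
On $Z$ we have $u\le2C_1$. So $f_1$ is bounded and tends to zero almost everywhere, and $Gf_1\to0$ uniformly. If $Z$ is nonempty, then $L=\sup_Zu$ satisfies $L\le2\|Gf_1\|_\infty\le CL^q$ and $L\to0$, which is impossible.

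Hence $u/W\to1$. Finally, (6) with $h=0$, together with (8) and Lemma 1(b), gives (9). ∎

**Lemma 6.** Assume (ND). Suppose (9) holds for a nonempty $A\subset\Gamma^-$, with $\varepsilon_j\to0$ and $\tau\ge0$. Then $\lambda(A)<1$. Along a subsequence, $\tau>0$ and $\omega_j/\tau\to t_j\in(0,\infty)$, where
$$1=\frac b{c_jt_j}+\Lambda^A_j(t).\tag{15}$$

*Proof.* By (9), $\tau\le C\omega_j$ and $(\varepsilon_j\varepsilon_l)^{m/2}\le C\min(\omega_j,\omega_l)$. When $\omega_j\approx\omega_l$, the ratio $(\varepsilon_j\varepsilon_l)^{m/2}/\omega_j$ tends to $\infty$ for a strong pair, equals $(\omega_l/\omega_j)^{\theta_l}$ for a resonant pair, and tends to $0$ otherwise.

Let $\bar\omega=\max_j\omega_j$. Assume $\omega_j/\bar\omega\to s_j$, and put $B=\{z_j:s_j>0\}$. Then $B$ is nonempty and contains no strong pair.

Suppose $\tau=o(\bar\omega)$. Then (9) gives $\Lambda_j^B(s)=1$ on $B$, so $\lambda(B)\le1$. For any positive vector $t$, an index minimising $t_j/s_j$ satisfies $\Lambda^B_j(t)\ge\Lambda_j^B(s)=1$. Hence $\lambda(B)=1$, contrary to (ND).

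So $\tau\approx\omega_j$ for all $j$, and $B=A$. Passing to the limit in (9) gives (15), which implies $\lambda(A)<1$. ∎

**Proof of Theorem 1.** Apply Proposition 5 with $\tau=0$. Part (i) of that proposition gives (a).

In case (b), an unbounded sequence of solutions would satisfy (9) with $\tau=0$, contradicting Lemma 6. So the solutions are uniformly bounded, and hence equicontinuous. The lower bound follows from $\max u\ge(\max K)^{-1/(p-1)}$ and $u\ge c\int u^p$. ∎

## 5. The degree

For a compact isolated set of fixed points of $T_\tau$ in $C(S^n)$, its *index* is the degree of $1-T_\tau$ on a small neighbourhood of the set.

Fix a nonempty $A\subset\Gamma^-$ with $\lambda(A)<1$. Since $\Lambda^A$ is invariant under scaling, we can choose $t^+$ with $b/(c_jt_j^+)+\Lambda_j^A(t^+)<1$ for all $j$. Put $t_j^-=b/(2c_j)$. For $h'\in[0,1]$,
$$1=\frac b{c_jt_j}+h'\Lambda_j^A(t)\ \text{ for all }j\quad\Longrightarrow\quad t_j^-<t_j<t_j^+\ \text{ for all }j.\tag{16}$$
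The lower bound is immediate. For the upper bound, consider an index maximising $t_j/t_j^+$.

For small $\tau>0$, define $d_j\to0$ by $\omega_{z_j}^{-1}(\tau)\,d_j^{\beta_j-1}=\tau$. Let $y_j$ be the coordinate vector of $x_j$ at $z_j$. Let $\Omega$ be the set of $P=(\alpha_j,\varepsilon_j,x_j)_j$ satisfying
$$|K(z_j)\alpha_j^{p-1}-1|<\kappa/2,\qquad t_j^-<\omega_j/\tau<t_j^+,\qquad|y_j|<d_j .$$
As $\tau\to0$, the families in $\overline\Omega$ are separated, and
$$\delta_j\approx\tau(|y_j|/d_j)^{\beta_j-1},\qquad D_j+J_j=O(\tau).$$
Put
$$\mathcal O=\{(u,P)\in C(S^n)\times\Omega:\ \|u/W-1\|_\infty<\kappa\}.$$
Let $\mathcal S_A$ be the set of fixed points $u$ of $T_\tau$ for which some $(u,P)\in\mathcal O$ has all its triples centred.

**Proposition 7.** For small $\tau>0$, the set $\mathcal S_A$ is compact and isolated, and its index is $\prod_{z\in A}(-1)^{n+1-i(z)}$.

*Proof.* Define $S=S(P)$ as in (5), with
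$$B_j=(c_j\omega_j-b\tau)x_j+\tau y_j^*/d_j .$$
Let $\mathcal E(u,P)=\sum_j\mathcal E_u(\alpha_j,\varepsilon_j,x_j)$, and consider the homotopy
$$F_h(u,P)=\big(u-(1-h)T_\tau u-hS(P),\ \nabla_P\mathcal E(u,P)\big),\qquad0\le h\le1.$$

*There are no zeros on $\partial\mathcal O$.* Take zeros in $\overline{\mathcal O}$ with $\tau\to0$. Lemma 4(b) and (8) give $u/W\to1$, $\rho_j\to1$ and
$$(1-h)M_j+hB_j-J_jx_j=o(\tau).$$
If $|y_j|/d_j$ stayed away from zero, taking the scalar product with $y_j^*/|y_j|$ would contradict Lemma 1(c). So $|y_j|=o(d_j)$ and $\delta_j=o(\omega_j)$. By Lemma 1(b), the component along $x_j$ gives (15) for $t_j=\lim\omega_j/\tau$. By (16), the zeros eventually lie in $\mathcal O$.

*The degree of $F_1$.* We have $(S(P),P)\in\mathcal O$ for every $P\in\Omega$. So the degree of $F_1$ is that of the finite-dimensional map $P\mapsto(\nabla_P\mathcal E)(S(P),P)$. For $u=S(P)$ we have $v_j=G(\ell_j+\tilde\nu_j)$. By (4), we may replace the components of this map by
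$$1-\rho_j-\int\tilde\nu_j,\qquad c_j\omega_j-b\tau+\int\tilde\nu_j\,\eta\cdot x_j,\qquad-\frac{\tau y_j^*}{d_j}-\Big(\int\tilde\nu_j\eta\Big)^\top.$$
Multiply $\tilde\nu_j$ by $h'\in[0,1]$. Along any sequence of zeros with $\tau\to0$, we get $\rho_j\to1$. Then (8) gives $|y_j|=o(d_j)$ and, in the limit, the system in (16). So again there are no boundary zeros.

At $h'=0$ the three components contribute $-1$, $+1$ and $(-1)^{n-i(z_j)}$. The degree is therefore the stated product.

*The degree of $F_0$.* The zero set of $F_0$ is compact, and we claim that its projection to $C(S^n)$ is injective for small $\tau$. If $(u,P)$ and $(u,P')$ are zeros and $\tau\to0$, then $W/W'\to1$ and $\alpha_j/\alpha_j'\to1$. Comparing maxima near $z_j$ gives $\varepsilon_j'/\varepsilon_j\to1$ and $|x_j-x_j'|=o(\varepsilon_j)$. Lemma 2 then gives $P=P'$.

By Lemma 2, $\nabla_P^2\mathcal E$ is positive definite on the zero set. So, near this set, the equation $\nabla_P\mathcal E=0$ defines a graph $P=P(u)$ over a neighbourhood of $\mathcal S_A$. In particular, $\mathcal S_A$ is isolated. Positive definiteness also allows a linear deformation of $\nabla_P\mathcal E$ to $P-P(u)$ near the zero set. Hence the degree of $F_0$ equals the index of $\mathcal S_A$. ∎

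The next lemma computes the total index below a gap in the energy. It uses the familiar monotonicity of the nonlinear power iteration.

**Lemma 8.** There are constants $L_0$ and $C_0$, independent of small $\tau>0$, with the following property. If $L\ge L_0$ and no fixed point of $T_\tau$ has energy in $[L,C_0L]$, then the positive fixed points of energy less than $L$ have total index $-1$.

*Proof.* Write $T=T_\tau$, $\|u\|^{q+1}=\int K|u|^{q+1}$ and $\hat u=u/\|u\|$. On $\Sigma=\{u\ge0:\|u\|=1\}\subset L^{q+1}$, define
$$H(u)=\int Ku^q\,Tu,\qquad \Phi u=Tu/\|Tu\|.$$
Since $q<p$, the map $T$ is compact on $L^{q+1}$, and each application improves integrability by a fixed amount. So the fixed points of $\Phi$ are the normalisations of the positive fixed points of $T$. If the latter has energy $e$, then $H=e^{-(q-1)/(q+1)}$.

Put $c=L^{-(q-1)/(q+1)}$. For suitable $L_0$ and $C_0$, we have $H(\hat1)>c$, and $\Phi$ has no fixed point with $c/4\le H\le c$.

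For $u,u'\in\Sigma$, put $f=Ku^q$, $f'=Ku'^q$ and $f_h=(1-h)f+hf'$. Let $[u,u']_h$ be the normalisation of $(f_h/K)^{1/q}$. By Minkowski's inequality and the positivity of the kernel,
$$H([u,u']_h)\ge\int f_hGf_h\ge\tfrac12\min\{H(u),H(u')\}.$$
If $u'=\Phi u$, the positive definiteness of $G$ gives the better bound
$$H([u,\Phi u]_h)\ge H(u)+2h\int(f'-f)Gf=H(u)+2h\big(\|Tu\|-H(u)\big).$$
By Hölder's inequality, $\|Tu\|\ge H(u)$, with equality only if $\Phi u=u$.

The set $\Phi(\{H\ge c/4\})$ is precompact. So $H\circ\Phi-H$ has a positive lower bound on the part of this set where $H\le c$. Hence there is $l$ such that $H(\Phi^lu)>c$ whenever $H(u)\ge c/4$.

Let $\Phi_hu$, for $0\le h\le1$, run along the segments $[\cdot,\cdot]$ through $\Phi u,\Phi^2u,\dots,\Phi^lu,\hat1$. If $H(u)=c/4$, then $H(\Phi_hu)>c/4$ for all $h$. On the open set $\mathcal U=\{u\in C(S^n):u>0,\ H(\hat u)>c/4\}$, consider the locally compact homotopy
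$$T^hu=\|u\|^q\big((1-h)\|T\hat u\|+h\big)\,\Phi_h\hat u .$$
Its fixed points satisfy $\|u\|\approx1$ and $\hat u=\Phi_h\hat u$. Bootstrapping shows that they are uniformly bounded, equicontinuous and bounded away from zero. They cannot accumulate on $\{H=c/4\}$. So they form a compact subset of $\mathcal U$, and the index does not depend on $h$.

Finally, $T^0=T$ and $T^1u=\|u\|^q\hat1$. The index of $T^1$ is that of $s\mapsto s^q$ at $s=1$, which is $-1$. ∎

**Proof of Theorem 2.** Assume either that we are in the situation of Theorem 1(b), or that (1) has no solution. In both cases some set $\mathcal B=\{1/R<u<R\}$ contains all solutions. In both cases $u_\infty=0$ in Proposition 5.

Choose $L\ge L_0$ larger than the energies on $\mathcal B$ and on all the sets $\mathcal S_A$, for all small $\tau$. These sets are pairwise disjoint when $\tau$ is small.

We claim that, for small $\tau>0$, their union contains every positive fixed point of $T_\tau$ with energy at most $C_0L$. Take a sequence of such fixed points with $\tau\to0$.

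* If it is bounded, a subsequence converges to a solution of (1), and so eventually lies in $\mathcal B$. The limit is nonzero because $\max u\ge(\max K)^{-1/(q-1)}$.
* If it is unbounded, then Proposition 5, Lemma 6 and (16) place a subsequence in some $\mathcal S_A$ with $\lambda(A)<1$.

This proves the claim. Lemma 8 and Proposition 7 now give
$$-1=\deg(1-T_\tau,\mathcal B,0)+\sum_{A\ne\emptyset,\ \lambda(A)<1}\ \prod_{z\in A}(-1)^{n+1-i(z)}.$$
Since $T_\tau\to T_0$ uniformly on $\overline{\mathcal B}$, we obtain $\deg(1-T_0,\mathcal B,0)=\mathfrak d(K)$. This proves (b). If (1) has no solution, it gives $\mathfrak d(K)=0$, which proves (a). ∎

## 6. Proof of Theorem 3

Take $\tau=0$, and work with continuous functions that are even in each coordinate. Put $c=-C_\beta(a_1+\dots+a_n)>0$.

For any $N\ge1$, consider the $2N$ triples $(\alpha_j,\varepsilon_j,\pm z)$, $1\le j\le N$. Set $\varepsilon_0=1/\varepsilon_1$, $\alpha_0=\alpha_1$ and
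$$s_j=\frac{2^m}{\gamma}\,\frac{(\varepsilon_j/\varepsilon_{j-1})^{m/2}}{t\,\varepsilon_j^\beta}.$$
The map $(\log\varepsilon_j)\mapsto(\log s_j)$ is affine and triangular, with diagonal entries $m-\beta$ and $m/2-\beta$. So the $s_j$ can be used as coordinates. Let
$$\Omega=\{|\alpha_j-1|<\kappa',\ \ c/2<s_j<2c\ \text{ for all }j\},$$
where $\kappa'$ is a fixed constant much smaller than $\kappa$.

On $\overline\Omega$ we have
$$\varepsilon_1^{m-\beta}\approx t,\qquad(\varepsilon_j/\varepsilon_{j-1})^{m/2-\beta}\approx t\varepsilon_{j-1}^\beta\quad(j\ge2).$$
Because $\beta<m/2$, it follows that $\varepsilon_j/\varepsilon_{j-1}\to0$ as $t\to0$. This limit, and all those below, are uniform in $j$ and $N$.

Note that $U_{-z,\varepsilon}=U_{z,1/\varepsilon}$. At a fixed $\xi\neq\pm z$, the value $U_{z,\varepsilon}(\xi)$ is proportional to $\big(\cosh\log(|\pi_z\xi|/\varepsilon)\big)^{-m/2}$. So at each point, any subsum of our bubbles is at most a constant times its largest term.

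Next, $(U_{z,\varepsilon'}/U_{z,\varepsilon})\circ\Psi_{z,\varepsilon}=U_{z,\varepsilon'/\varepsilon}$. Also $(\varepsilon_{j+1}/\varepsilon_j)^{m/2}\approx t\varepsilon_{j+1}^\beta=o(t\varepsilon_j^\beta)$. Hence (7) gives, for the triples at $z$,
$$J_j=O(t\varepsilon_j^\beta),\qquad\int\nu_j\,\eta\cdot z=-\Big(\frac{\alpha_{j-1}}{\alpha_j}s_j+o(1)\Big)t\varepsilon_j^\beta .$$
In particular, the family is separated. The computation in Case 1 of Lemma 1, applied to $K_0$ with $x=z$, gives
$$D_j=O(t\varepsilon_j^\beta),\qquad M_j\cdot z=(c+o(1))\,t\varepsilon_j^\beta .$$

Define $S(P)$ by (5), with $B_j=\pm ct\varepsilon_j^\beta z$ for the triples at $\pm z$. On $\{(u,P):P\in\Omega,\ \|u/W-1\|_\infty<\kappa\}$, consider
$$F_h(u,P)=\Big(u-(1-h)T_0u-hS(P),\ \big(1-\textstyle\int v_j,\ \int v_j\,\eta\cdot z\big)_{j\le N}\Big).$$
By symmetry, all $2N$ triples are centred at a zero of $F_h$. Along any sequence of zeros in the closure with $t\to0$, Lemma 4(b) gives $u/W\to1$, $\alpha_j\to1$ and $s_j\to c$. That lemma allows $N$ to vary. So there is $t_0>0$, independent of $N$, such that there are no boundary zeros for $t<t_0$.

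As in Proposition 7, the degree of $F_1$ is that of a map on $\Omega$. Up to positive factors, its components are
$$1-\alpha_j^{p-1}+o(1),\qquad c-\frac{\alpha_{j-1}^p}{\alpha_j}s_j+o(1).$$
For small $\kappa'$ and $t_0$, each component has opposite signs on the corresponding pair of faces of $\Omega$. So the degree is $\pm1$.

Thus $F_0$ has a zero for every $t<t_0$ and every $N$. This zero gives a solution of (1) with $u\ge(1-\kappa)W$. Its energy is at least a fixed positive multiple of $N$. ∎
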